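# Patterns in random pseudoline arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every subset of a pseudoline arrangement is again an arrangement, so one can ask which small arrangements occur inside a typical large one. We prove that they all do. For every fixed simple arrangement $\tau$, a uniformly random simple arrangement of $n$ pseudolines contains $n^{1-o(1)}$ disjoint copies of $\tau$, except with probability $\exp(-n^{1-o(1)})$. It follows that almost every abstract order type contains every fixed abstract order type. This answers the abstract version of a question of Goaoc and Welzl.

The proof is a switching argument, in which a crossing is moved to a distant place where the same two pseudolines come close. Such moves can lose a lot of information. Our main tool for controlling the loss is an exchange lemma, which reorders neighbouring pseudolines at negligible cost.

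## 1. Introduction

A *pseudoline* is a simple closed curve in the real projective plane whose complement is connected. An *arrangement* is a finite set of pseudolines, any two of which meet in exactly one point. All arrangements in this paper are *simple* (no point lies on three pseudolines), and they are considered up to homeomorphism. See [2, 7] for background.

An *abstract order type* is an arrangement with a distinguished face, or equivalently an acyclic uniform oriented matroid of rank 3. By projective duality, a planar point set in general position gives an abstract order type, which records the orientations of its triples up to a global reflection. The abstract order types arising from point sets are called *realisable*. One arrangement or abstract order type *contains* another if the second is obtained from the first by deleting pseudolines.

By the Erdős–Szekeres theorem, every large point set contains $k$ points in convex position. Goaoc and Welzl [10] asked whether other patterns are unavoidable in a statistical sense.

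**Question 1.1.** Fix an order type $\tau$. Does the proportion of $n$-element order types containing $\tau$ tend to 1?

They posed this for realisable order types, and we do not settle that case. We give a complete answer for abstract order types.

**Theorem 1.2.** *Fix an abstract order type $\tau$. The proportion of $n$-element abstract order types (labelled or unlabelled) which do not contain $\tau$ is at most $\exp(-n^{1-o(1)})$.*

The difficulty is that very little is known about the uniform distribution. The number of arrangements of size $n$ lies between $2^{0.27n^2}$ and $2^{0.66n^2}$ for large $n$ [6, 8], and the right constant in the exponent is unknown. Moreover, forbidding a pattern need not change this order of growth. Three bundles of pseudolines, crossing in a perturbed triangular grid, already give $2^{\Omega(n^2)}$ arrangements, and these can be made to avoid a common pattern.

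### 1.1. Many disjoint copies

Let $\mathcal A_n$ be the set of arrangements of $n$ labelled pseudolines. Theorem 1.2 follows from a stronger statement.

**Theorem 1.3.** *Fix an arrangement $\tau$ and $\varepsilon>0$, and let $\mathbf A$ be uniformly random in $\mathcal A_n$. If $n$ is sufficiently large, then with probability at least $1-\exp(-n^{1-\varepsilon})$ there are $n^{1-\varepsilon}$ pairwise disjoint sets of pseudolines of $\mathbf A$, each forming a copy of $\tau$.*

In particular, a class of arrangements that is closed under deletion either contains all arrangements or has density zero.

### 1.2. Previous work

Goaoc and Welzl [10] proved that a random order type, realisable or abstract, has a bounded expected number of extreme points. We know of no earlier result on Question 1.1 that applies to all patterns, in either setting.

The closest result is due to Angel, Gorin and Holroyd [1], who used the Edelman–Greene bijection to show that a random *sorting network* contains every fixed pattern. A sorting network is an arrangement together with an order in which its crossings can be swept. The number of such orders varies enormously between arrangements, so their distribution is very different from ours. Theorem 1.3 can also be viewed as an oriented, rank-3 analogue of the conjecture of Mayhew, Newman, Welsh and Whittle [14] that almost every matroid has any given sparse paving matroid as a minor.

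### 1.3. Notation

The *vertices*, *edges* and *faces* of an arrangement are those of the cell decomposition that it defines. From now on we abbreviate "pseudoline" to "line". Each line meets the other lines in a cyclic order, which we call the order *along* that line.

Asymptotic notation refers to $n\to\infty$. Implicit constants may depend on $\tau$, on $\varepsilon$, and on a constant $M$ introduced in Section 4.

## 2. Discussion of proof techniques

As in Kesten's pattern theorem [12], we show that objects avoiding a pattern are rare by planting the pattern in many ways. Suppose that all copies of $\tau$ can be destroyed by deleting $t$ lines, and that we plant a new copy by changing $O(1)$ lines. There are about $n^2$ places to plant, but afterwards only $O((t+1)n)$ places need to be searched to find the new copy. So we gain a factor of about $n/(t+1)$, provided that the planting can be undone cheaply.

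### 2.1. Flips

If two lines border a common face, we can make them cross inside that face and cancel their old crossing. This is the flip in a subword complex of Knutson and Miller [13], in the geometric form studied by Pilaud and Pocchiola [15].

Take $k$ lines which are consecutive along some other line. With $\binom k2$ flips we can bring all their crossings together, in any pattern we like. However, to undo a flip we must say where the old crossing was. If the two lines run side by side for a long time, there may be $\Omega(n)$ possibilities, which is far too many.

### 2.2. Balancing the loss

Suppose that every two of our $k$ lines come close about $R$ times, for the same $R$. We will show that all $k$ of them then typically come close *together* about $R$ times. So there are also about $R$ places to put each new crossing, and the loss cancels.

By Ramsey's theorem, any sufficiently long block of consecutive lines includes $k$ lines that are balanced in this sense, up to a small power of $n$. These $k$ lines need not be consecutive. The main step of the proof (Lemma 6.2) shows that the block can be reordered at a cost of only $n^{o(1)}$.

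### 2.3. Outline of the paper

Section 3 defines flips, and Section 4 proves some counting lemmas that hold in every arrangement. In Section 5 we deduce our theorems from a single ratio estimate. That estimate is proved in Sections 6 and 7.

## 3. Flips

We use two standard facts. A *wiring diagram* is a drawing of $x$-monotone curves (*wires*) in the plane, every two of which cross exactly once, with no triple crossings.

**Fact 3.1** ([11]; see also [7, Chapter 6]). Let $e$ be an edge on a line $\ell$ of an arrangement. After sending $\ell$ to infinity, the other lines can be drawn as a wiring diagram. The wires start, from top to bottom, in their order along $\ell$, read from $e$ in a prescribed direction.

By Levi's enlargement lemma, a new line can be added through any face. So every arrangement can be drawn as a wiring diagram in which a prescribed face lies above and below all the wires.

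**Fact 3.2** (zone theorem; see [4, 9]). In an arrangement of $m$ lines, the faces bordering a given line have $O(m)$ edges in total. Hence, if a new line is added, the old faces through which it passes have $O(m)$ edges in total.

Two lines $a,b$ cut the projective plane into two digons, and every other line crosses each digon in one arc. Suppose that some face has an edge on $a$ and an edge on $b$, and join these edges by a chord $\gamma$ inside the face. Then $\gamma$ cuts one of the digons into two triangles, each with a corner at the point $a\cap b$. Choose one of these triangles, $T$.

The corresponding *flip* exchanges the side of $T$ on $a$ with the side of $T$ on $b$. The resulting curves, which we still call $a$ and $b$, cross next to $\gamma$. They touch at their old crossing point, and we pull them apart there.

For a set $S$ of lines, let $\kappa(S)$ be the number of faces having at least two edges on lines of $S$. We write $\kappa(a,b)$ for $\kappa(\{a,b\})$.

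**Lemma 3.3.** *Let $A'$ be obtained from $A$ by a flip as above, and let $I$ be the set of other lines that pass through $T$.*

1. *$A'$ is an arrangement, and only $a$ and $b$ have been moved. Along each line in $I$, the lines $a$ and $b$ have exchanged places. Along each line outside $I\cup\{a,b\}$, the order is unchanged.*
2. *$A$ is obtained from $A'$ by a flip of $a,b$. In any arrangement, there are at most $2\kappa(a,b)$ flips of $a,b$.*
3. *If $a,b\in S$, then the flip changes $\kappa(S)$ by $O(1)$.*

*Proof.* No line meets the interior of $\gamma$. So a line in $I$ meets each of the two exchanged sides once, and any other line meets neither. Thus each new curve crosses every other line exactly once, in the place stated. The two new curves are simple and closed, and they cross each other once. This proves (1).

The flip is undone using a chord at the old crossing point. A face has at most one edge on each line, so a flip of $a,b$ is determined by the face and the choice of $T$. This proves (2).

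Only $O(1)$ faces touch $\gamma$ or $a\cap b$. Every other face keeps its edges, and an edge on $a\cup b$ remains on $a\cup b$. This proves (3). ∎

## 4. Counting windows

Fix constants $M\ge k\ge3$. Throughout this section we consider a single arrangement in $\mathcal A_n$, with $n$ large.

**Definition 4.1.** A *window* $\omega=(\ell;x_1,\dots,x_M)$ consists of a line $\ell$ and $M$ lines which appear consecutively along $\ell$, in this order. We say that $\omega$ is a window *along* $\ell$, and that it *contains* $x_1,\dots,x_M$. The *weight* $w(x,y)$ is the number of windows containing both $x$ and $y$. A *hub* of a set $S$ of lines is a line outside $S$ along which the lines of $S$ are consecutive, in some order.

There are $2n(n-1)$ windows, and each line is contained in at most $2Mn$ of them. Counting windows, and applying Fact 3.2 to each line, we get
$$\sum_{x,y}w(x,y)=O(n^2),\qquad \sum_{x,y}\kappa(x,y)=O(n^2).\tag{4.1}$$

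The next lemma uses the random sampling method of Clarkson and Shor [5].

**Lemma 4.2.** *Let $b$ be a line and let $X$ be a set of other lines. There are $O(|X|)$ pairs $\{x,y\}\subseteq X$ such that some window contains $b$, $x$ and $y$.*

*Proof.* For each such pair, choose a window containing $b,x,y$, say along $\ell$. Take the shortest arc of $\ell$ inside this window that meets all three lines. This arc has at most $M$ vertices, and each vertex lies on $O(1)$ of the chosen arcs. So, after losing a constant factor, we may assume that the arcs are pairwise disjoint.

Form $\mathbf X\subseteq X$ by keeping each line independently with probability $1/2$. Say that the pair $\{x,y\}$ *survives* if $x,y\in\mathbf X$, while $\ell$ and the other lines of its window are not in $\mathbf X$. This has probability at least $2^{-M-1}$. It therefore suffices to show that, for each outcome $X'$ of $\mathbf X$, only $O(|X|)$ pairs survive. We may assume that $|X'|\ge3$.

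Call an edge of the arrangement $X'$ *shallow* if an interior point of it can be joined to $b$ by an arc that has at most one further crossing with the lines of $X'$.

For a surviving pair, the part of its arc between $x$ and $y$ lies in a face of $X'$ and joins two shallow edges. These subarcs are disjoint, and different pairs give different pairs of edges. Contracting a suitable segment of each shallow edge to a point, we obtain a simple graph embedded in the projective plane. So the number of surviving pairs is at most three times the number of shallow edges.

It remains to count shallow edges. For each of them, fix an arc as in the definition, and call the line that it crosses (if any) the *blocker*. The edge has an endpoint $v$ which is not on the blocker.

Now keep each line of $X'$ independently with probability $1/2$. With probability at least $1/8$, we keep both lines through $v$ and do not keep the blocker. In that case $v$ is a vertex of a face of the sampled arrangement through which $b$ passes. By Fact 3.2 there are always $O(|X|)$ such vertices, and each is an endpoint of four edges of $X'$. Hence there are $O(|X|)$ shallow edges. ∎

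The next corollary passes from triples to larger sets by a degeneracy argument, similar to one used for pseudo-discs in [3].

**Corollary 4.3.** *Let $R>0$. Among the sets of lines that are contained in some window, there are*

1. *$O(n^2/R)$ triples $\{b,x,y\}$ with $w(b,x),w(b,y)\ge R$;*
2. *$O(n^2/R)$ sets of size $k$ in which every pair has weight at least $R$.*

*Proof.* Let $X_b=\{x:w(b,x)\ge R\}$. By (4.1), $\sum_b|X_b|=O(n^2/R)$, so (1) follows from Lemma 4.2.

For (2), join $x,y\in X_b$ if some window contains $b,x,y$. Applying Lemma 4.2 to all subsets of $X_b$ shows that this graph is $O(1)$-degenerate. It therefore has $O(|X_b|)$ cliques of size $k-1$, and we can sum over $b$. ∎

**Definition 4.4.** For $L\ge1$, a window $(\ell;x_1,\dots,x_M)$ is *$L$-typical* if the following hold.

- **(T1)** $\kappa(x,y)\le L\,w(x,y)$ for all distinct $x,y$ in the window.
- **(T2)** $w(x,y)\ge L^{-1}\min\{w(b,x),w(b,y)\}$ for all distinct $b,x,y$ in the window.
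- **(T3)** The set $\{x_1,\dots,x_k\}$ has at least $L^{-1}\min_{i<j\le k}w(x_i,x_j)$ hubs.

**Lemma 4.5.** *All but $O(n^2\log n/L)$ windows are $L$-typical.*

*Proof.* A pair violating (T1) is contained in fewer than $\kappa(x,y)/L$ windows. By (4.1), such pairs account for $O(n^2/L)$ windows.

For (T2) and (T3), suppose that the relevant minimum lies in $[R,2R)$, where $R$ is one of $O(\log n)$ powers of two. By Corollary 4.3, there are $O(n^2/R)$ choices for the triple or the $k$-set. If it violates the condition, then it accounts for only $O(R/L)$ windows. ∎

## 5. The ratio estimate

Fix an arrangement $\tau$ with $k$ lines; we may assume that $k\ge3$. Let $\mathcal F_t$ be the set of $A\in\mathcal A_n$ in which some set of at most $t$ lines includes a line from every copy of $\tau$. Note that moving $s$ lines of an arrangement in $\mathcal F_t$ gives an arrangement in $\mathcal F_{t+s}$.

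**Theorem 5.1.** *For every $\varepsilon\in(0,1)$ there is a constant $M$ such that, for all sufficiently large $n$ and all $0\le t\le n^{1-\varepsilon}$,*
$$|\mathcal F_t|\le\tfrac12|\mathcal F_{t+M^2}|.$$

*Proof of Theorem 1.3.* We may assume that $\varepsilon<1$. An arrangement without $n^{1-\varepsilon}$ disjoint copies of $\tau$ lies in $\mathcal F_{t_0}$, where $t_0=\lceil kn^{1-\varepsilon}\rceil$. Apply Theorem 5.1, with $\varepsilon/2$ in place of $\varepsilon$, for $t=t_0,t_0+M^2,t_0+2M^2,\dots$. This gives $|\mathcal F_{t_0}|\le2^{-\Omega(n^{1-\varepsilon/2})}|\mathcal A_n|$. ∎

*Proof of Theorem 1.2.* Draw the abstract order type $\tau$ as a wiring diagram with its distinguished face above and below the wires. Flatten this drawing into a thin band around a straight line, so that everything outside the band is in the distinguished face.

Place three such copies along three non-concurrent straight lines, keeping the crossings of each copy away from the other two bands. This gives an arrangement $\tau^*$. No point lies in all three bands. So, whichever face of $\tau^*$ is distinguished, one of the three copies inherits its original distinguished face. Hence an abstract order type contains $\tau$ whenever its underlying arrangement contains $\tau^*$.

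An arrangement of $n$ lines has $O(n^2)$ faces. It also has $O(n^2)$ automorphisms, since an automorphism is determined by the image of one incident vertex–edge–face triple. So choosing a face and forgetting the labels change proportions by a factor of at most $O(n^4)$. The result follows from Theorem 1.3, applied to $\tau^*$ with arbitrarily small $\varepsilon$. ∎

## 6. Reordering a window

We now begin the proof of Theorem 5.1. Put $N=\binom k2$ and $\eta=\varepsilon/(2N)$. By Ramsey's theorem, we can choose $M\ge k$ with the following property: whenever the pairs from $\{1,\dots,M\}$ are given values in $[0,1]$, there are $k$ indices whose pairs all have values in one interval of length $\eta$.

Suppose that Theorem 5.1 fails for this $M$. Then for infinitely many $n$ there is $t\le n^{1-\varepsilon}$ such that
$$|\mathcal F_t|>F/2,\qquad\text{where }F=|\mathcal F_{t+M^2}|.$$
From now on $n$ tends to infinity along this sequence, and we pass to subsequences as needed.

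### 6.1. Profiles

We consider sets $\mathcal W=\mathcal W_n$ of pairs $(A,\omega)$, where $\omega=(\ell;x_1,\dots,x_M)$ is a window of $A$. For $s\le M^2$, call $\mathcal W$ *$s$-large* if all its arrangements lie in $\mathcal F_{t+s}$ and $|\mathcal W|\ge n^{2-o(1)}F$. By assumption, the set of all pairs with $A\in\mathcal F_t$ is $0$-large.

We say that $\mathcal W$ has *profile* $\alpha=(\alpha_{ij})_{i\ne j}$ if, uniformly over $(A,\omega)\in\mathcal W$, the window $\omega$ is $n^{o(1)}$-typical and
$$w(x_i,x_j)=n^{\alpha_{ij}+o(1)}\quad\text{for all }i\neq j.$$
Here the $\alpha_{ij}\in[0,1]$ do not depend on $n$. By (T1) and (T2), we then have
$$\kappa(x_i,x_j)\le n^{\alpha_{ij}+o(1)},\tag{6.1}$$
$$\alpha_{ij}\ge\min\{\alpha_{ir},\alpha_{jr}\}\quad\text{for all distinct }i,j,r.\tag{6.2}$$
Equivalently, (6.2) says that the two smallest values on any triangle are equal.

**Lemma 6.1.** *After passing to a subsequence, every $s$-large set has an $s$-large subset with a profile.*

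*Proof.* Choose $L=n^{o(1)}$ so that $Fn^2\log n/L=o(|\mathcal W|)$. By Lemma 4.5, we may discard the pairs whose window is not $L$-typical. Round each weight $w(x_i,x_j)$ down to a power of two. This splits the remaining pairs into $(\log n)^{O(1)}$ classes, and we keep the largest. Finally, pass to a subsequence along which the corresponding exponents converge. ∎

### 6.2. The exchange lemma

**Lemma 6.2.** *Let $s\le M^2-2$ and $1\le i<M$. Suppose that there is an $s$-large set with profile $\alpha$. Then, along a subsequence, there is an $(s+2)$-large set whose profile is obtained from $\alpha$ by exchanging the indices $i$ and $i+1$.*

*Proof.* Let $\mathcal W$ be the given set. If $\alpha_{ij}=\alpha_{i+1,j}$ for all $j\ne i,i+1$, then $\mathcal W$ itself will do. Otherwise, fix $j$ for which these values differ.

In each window, write $c=x_j$, and name $x_i,x_{i+1}$ as $a,b$ so that $\alpha(a,c)>\alpha(b,c)$. Here we index $\alpha$ by the lines of the window instead of their positions. By (6.2),
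$$\rho:=\alpha(a,b)=\alpha(b,c)<\alpha(a,c)=:\sigma.$$
Put $\theta=(\rho+\sigma)/2$.

We will flip $a,b$ in two different ways. By (6.1) and Lemma 3.3(2–3), after any such flip there are at most $n^{\rho+o(1)}$ possibilities for the original arrangement.

**Step 1: the crossing of $a$ and $b$ is close to the window.** The edge of $\ell$ between $a$ and $b$ cuts a digon of $a,b$ into two triangles. Every line other than $a,b,\ell$ passes through exactly one of them. The *mass* of such a triangle is the number of windows containing $a$ and $c$ that are along lines passing through the triangle. We claim that for all but $o(|\mathcal W|)$ pairs in $\mathcal W$, one of the two triangles has mass at most $n^\theta$.

Suppose that both masses exceed $n^\theta$. Flip $a,b$ at a chord running just beside this edge of $\ell$, using the triangle that $\ell$ does not pass through. In the new arrangement $A'$, the window $\omega$ is still present. By Lemma 3.3(1), both $\{a,c\}$ and $\{b,c\}$ now have weight at least $n^\theta$. Also, $\ell$ and $b$ are now consecutive along $a$.

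There are at most $F$ choices for $A'$. Given $A'$, there are $O(n^{2-\theta})$ choices for $a,b,c$ by Corollary 4.3(1), and then $O(1)$ choices for $\omega$. So the number of pairs $(A,\omega)$ in question is at most $n^{2-\theta+\rho+o(1)}F=o(|\mathcal W|)$, as claimed.

Discard these pairs. For each remaining pair, choose a triangle $T(\omega)$ of mass at most $n^\theta$.

**Step 2: moving the crossing past the window.** Divide $\mathcal W$ into groups. Two pairs are in the same group if they have the same $A,a,b,c$, and their triangles $T(\omega)$ lie in the same digon and contain the same corner of it. Since $w(a,b),w(a,c)\ge n^{\rho-o(1)}$, Corollary 4.3(1) shows that there are at most $n^{2-\rho+o(1)}F$ groups.

Within a group, different windows are along different lines. Their triangles are cut off by disjoint edges, so they are nested. Consider the triples $(A,\omega,\omega^*)$ such that $(A,\omega)$ and $(A,\omega^*)$ are in the same group and $T(\omega)\subseteq T(\omega^*)$. We allow $\omega=\omega^*$. By the Cauchy–Schwarz inequality, the number of these triples is at least
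$$\frac{|\mathcal W|^2}{2n^{2-\rho+o(1)}F}\ge n^{2+\rho-o(1)}F.$$

For each triple, let $\ell^*$ be the line that $\omega^*$ is along. Enlarge $T(\omega^*)$ slightly across $\ell^*$, and flip $a,b$ using the enlarged triangle. The line $\ell$ passes through this triangle. So the new arrangement $A'$ has a window $\omega'$ obtained from $\omega$ by exchanging $a$ and $b$.

Given $(A',\omega')$, the window $\omega$ is determined, and there are at most $n^{\rho+o(1)}$ choices for $A$. There are $O(1)$ choices for $\omega^*$, because $\ell^*$ and $b$ are consecutive along $a$ in $A'$. So the set of all resulting pairs $(A',\omega')$ is $(s+2)$-large. By Lemma 6.1, it has an $(s+2)$-large subset with some profile $\alpha'$.

**Step 3: identifying the new profile.** It remains to show that $\alpha'(x,y)=\alpha(x,y)$ for all lines $x,y$ in the window. Write $w'$ for the weights in $A'$.

Only $O(1)$ windows along any one line contain a given pair. So Lemma 3.3(1) gives
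$$w'(x,y)=w(x,y)+O(1)$$
whenever $\{x,y\}$ is equal to or disjoint from $\{a,b\}$. It also gives
$$w'(a,d)+w'(b,d)=w(a,d)+w(b,d)+O(1)$$
for every line $d\ne a,b$. Finally, since $T(\omega^*)$ has mass at most $n^\theta$,
$$|w'(a,c)-w(a,c)|\le n^\theta+w(b,c)+O(1)=O(n^\theta).$$

All weights within a window are at least 1. So $\alpha'$ and $\alpha$ agree on $\{a,b\}$, on $\{a,c\}$, and on all pairs disjoint from $\{a,b\}$. For each other line $d$ in the window, they also give the same value of
$$m_d=\max\{\alpha(a,d),\alpha(b,d)\}.$$

Together with (6.2), these data determine the whole profile.

- If $m_d\le\rho$, the triangle $a,b,d$ shows that $\alpha(a,d)=\alpha(b,d)=m_d$.
- If $m_d>\rho$, the same triangle shows that one of these two values is $m_d$ and the other is $\rho$. Since $\alpha(a,c)>\rho$, we have $\alpha(a,d)>\rho$ exactly when $d=c$ or $\alpha(c,d)>\rho$.

The same rules apply to $\alpha'$, so $\alpha'=\alpha$ as functions of the lines. As $a$ and $b$ have exchanged positions, this proves the lemma. ∎

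## 7. Planting the pattern

*Proof of Theorem 5.1.* We continue under the assumption made at the start of Section 6. By Lemma 6.1, there is a $0$-large set with a profile. By the choice of $M$, some $k$ indices have all their profile values in one interval $[\beta,\beta+\eta]$.

Move these indices to the first $k$ positions, using Lemma 6.2 at most $\binom M2$ times. We obtain an $(M^2-M)$-large set $\mathcal W$ with a profile satisfying $\beta\le\alpha_{ij}\le\beta+\eta$ for all $i<j\le k$.

Let $(A,\omega)\in\mathcal W$ and $S=\{x_1,\dots,x_k\}$, and let $h$ be the number of hubs of $S$. By (T3) and (6.1),
$$h\ge n^{\beta-o(1)},\qquad\kappa(S)\le n^{\beta+\eta+o(1)}.\tag{7.1}$$

**Step 1: choosing places for the crossings.** By Fact 3.1, we can send $\ell$ to infinity and draw the other lines as a wiring diagram in which $x_1,\dots,x_k$ start as the top $k$ wires. For $1\le i\le k$, let *level $i$* be the curve that always follows the $i$th highest wire of $S$. Every other wire starts below $S$, so it crosses the levels $k,k-1,\dots,1$ once each, in this order.

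If such a wire is a hub of $S$, then it meets no wire outside $S$ while passing from level $k$ to level 1. So the hubs cross all the levels in the same left-to-right order. We regard $\ell$ as the last hub, at the far right.

The $N$ crossings within $S$ divide the hubs into at most $N+1$ runs. Let $\ell_1,\dots,\ell_r$ be a longest run. Then $r\ge h/(N+1)$, and no two lines of $S$ cross between $\ell_1$ and $\ell_r$.

**Step 2: planting.** Fix a wiring diagram of $\tau$, and suppose that its $j$th crossing is between the wires at heights $i_j$ and $i_j+1$, counted from the top. Choose any sequence $1\le q_1\le\dots\le q_N\le r$.

For $j=1,\dots,N$ in turn, draw a chord between levels $i_j$ and $i_j+1$ immediately before $\ell_{q_j}$, and after any crossings already placed there. This chord lies in a face, since $\ell_{q_j}$ is a hub. Flip the two lines at its ends, using the bounded triangle.

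This flip inserts a crossing at the chord and removes the previous crossing of those two lines. It does not otherwise change the levels. The crossings inserted so far form an initial part of the wiring diagram of $\tau$, with no other crossings of $S$ among them. So they involve distinct pairs of lines, and no inserted crossing is removed by a later flip.

After $N$ flips, the lines of $S$ cross only at the inserted crossings. They therefore form a copy of $\tau$ in the resulting arrangement $A'$. Only the lines of $S$ have moved, so $A'\in\mathcal F_{t+M^2}$. The order along $\ell$ is unchanged, so $\omega$ is a window of $A'$.

For fixed $(A,\omega)$, different sequences $(q_j)$ give different arrangements $A'$. Indeed, for $q<r$, the order of $S$ along $\ell_q$ determines how many of the $q_j$ are at most $q$. By (7.1), each pair in $\mathcal W$ thus gives at least $r^N/N!\ge n^{N\beta-o(1)}$ different pairs $(A',\omega)$.

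**Step 3: counting.** There are at most $F$ choices for $A'$. Given $A'$, fix a set of at most $t+M^2$ lines which includes a line from every copy of $\tau$. The window $\omega$ contains one of these lines, so there are at most $(t+M^2)\cdot2Mn=O(n^{2-\varepsilon})$ choices for $\omega$.

Finally, $A$ is obtained from $A'$ by $N$ flips within $S$. By Lemma 3.3(2–3) and (7.1), there are at most $n^{\beta+\eta+o(1)}$ choices for each flip.

Comparing the two counts,
$$n^{2-o(1)}F\cdot n^{N\beta-o(1)}\le F\cdot n^{2-\varepsilon}\cdot n^{N(\beta+\eta)+o(1)}.$$
Hence $\varepsilon\le N\eta=\varepsilon/2$, a contradiction. ∎

## 8. Concluding remarks

We have shown that a typical pseudoline arrangement contains every fixed arrangement. Several questions remain.

- **Realisable order types.** Question 1.1 is still open for point sets. Flips do not preserve realisability, so a different switching would be needed.
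- **The rate of decay.** It seems likely that the probability of avoiding a fixed pattern is $\exp(-\Omega(n^2))$. One would also expect $\Omega(n^2)$ copies whose crossings lie in a region of bounded size, as happens in random sorting networks [1]. Our argument gives neither, because it does not rule out profiles with positive entries.
- **Higher rank.** Fix $d\ge4$. Does almost every uniform oriented matroid of rank $d$ contain every fixed one of the same rank? We do not know a suitable analogue of Lemma 3.3 for pseudohyperplanes.
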